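\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\BD}{\textnormal{\textsc{bd}}}
\newcommand{\Polyd}{\mathsf{P}_{d}}
\DeclareMathOperator{\Log}{\mathsf{Log}}
\DeclareMathOperator{\Op}{\mathscr{O}}
\DeclareMathOperator{\Subo}{Sub_o}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Tarski's theorem for polyhedra, without finite models]{Tarski's Theorem for Polyhedra, without Triangulations or Finite Models}
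\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03B20. Secondary: 03B55; 06D20; 52B11}
\keywords{Intuitionistic logic; polyhedral semantics; completeness theorem; bounded depth; Heyting algebra; prime filter; polytope}

\begin{document}

\begin{abstract}
In 2017, Bezhanishvili, Marra, McNeill and Pedrini proved a polyhedral version of Tarski's completeness theorem: the logic of compact polyhedra of dimension at most $d$ is intuitionistic logic with the axiom of bounded depth $d$, and the logic of all compact polyhedra is intuitionistic logic. Their argument goes through simultaneous triangulations, Esakia duality and the finite model property. We give a short proof that uses none of these. For soundness, each step in the recursive definition of the bounded-depth axiom lowers the dimension of the set where it fails. For completeness, we write down a counter-model in a cube with one coordinate for each subformula, in which a subformula holds exactly where its coordinate is positive. The finite model property comes out as a consequence.
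\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Tarski showed in 1938 that the theorems of intuitionistic propositional logic are the formul\ae\ valid in the Heyting algebra $\Op(X)$ of open sets of every topological space $X$, and that a single Euclidean space of any positive dimension already refutes all other formul\ae\ \cite{Tarski38}. Dimension is therefore invisible to this semantics. Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP} discovered that it becomes visible when only polyhedral sets are admitted. The purpose of this note is to give a simpler proof of their theorem.

The statement requires some notation. For a compact polyhedron $P\seq\R^n$, put
\[
\Subo P\df\{P\setminus C\mid C\seq P\text{ is a polyhedron}\}.
\]
This is a Heyting subalgebra of $\Op(P)$, as we shall reprove. For a family $\mathscr{P}$ of polyhedra, $\Log\mathscr{P}$ is the set of formul\ae\ valid in $\Subo P$ for every $P\in\mathscr{P}$. For $d\in\N\df\{0,1,2,\ldots\}$, let $\Polyd$ be the family of polyhedra of dimension at most $d$, in Euclidean spaces of any dimension. The \emph{bounded-depth formul\ae} in the variables $\alpha_0,\alpha_1,\ldots$ are
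\[
\BD_{-1}\df\bot,\qquad \BD_d\df\alpha_d\vee(\alpha_d\to\BD_{d-1})\quad(d\in\N).
\]
Thus $\BD_0$ is $\alpha_0\vee\neg\alpha_0$.

\begin{mainthm}[\cite{BMMP}]
Let $d\in\N$. Then $\Log\Polyd$ is the extension of intuitionistic logic by the schema $\BD_d$. Moreover, $\Log\bigcup_{d\in\N}\Polyd$ is intuitionistic logic.
\end{mainthm}

The proof in \cite{BMMP} reduces both inclusions to finite posets. Simultaneous triangulation shows that $\Subo P$ is a union of finite subalgebras, and a study of relative interiors and open stars identifies their Esakia duals with face posets. This gives soundness. For completeness one starts from a finite counter-model of depth at most $d$, realises its nerve as a simplicial complex, and pulls the valuation back along the map that sends a chain to its maximum. The existence of that counter-model is a separate theorem, the finite model property of the bounded-depth logics (Segerberg \cite{Segerberg71}; see \cite[Chapter 8]{CZ97}). The later accounts known to us \cite{ABGM24, ABGM23, GT26} keep this framework. In particular, Gabelaia and Tognetti \cite[\S\S 1.2--1.3]{GT26} give a concise passage from polyhedra to face posets in the modal setting. Their derivation of completeness still rests on triangulations, on the nerve construction of \cite{BMMP}, and on completeness for finite posets.

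We avoid the reduction to finite posets altogether. In Section \ref{s:sound}, one computation with linear inequalities yields both the Heyting structure of $\Subo P$ and the validity of $\BD_d$. The ingredients of that section are familiar. Closures are computed by relaxing strict inequalities, as in \cite[\S 3]{GGJKM18}. The drop in dimension is the linear case of the frontier inequality of tame geometry \cite[Chapter 4]{vdD98}. The reading of the dual of $\BD_d$ as a repeated drop in dimension appears in \cite[Proposition 3.12]{DJ}.

The main simplification is in Section \ref{s:cube}. We retain from \cite{BMMP} the idea of turning a chain into a simplex and reading truth at the top of the chain. However, we apply it to the prime filters of an arbitrary Heyting algebra, and we place each prime filter at the $0/1$ vector that records which subformul\ae\ of a given formula it satisfies. There may be infinitely many chains, but a cube has only finitely many vertices, so the result is automatically a polyhedron. The valuation is read off the coordinates, so its values are visibly open. We have not met this construction of counter-models in the literature.

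The theorem follows in Section \ref{s:main}. The proof quotes three textbook facts, stated in Section \ref{s:pre}: the algebraic semantics given by Lindenbaum algebras, the prime filter theorem, and the description of a convex polytope by linear inequalities.

\section{Preliminaries}\label{s:pre}
Formul\ae\ are built from variables and $\bot$ by means of $\wedge$, $\vee$ and $\to$, with $\neg\varphi$ short for $\varphi\to\bot$. A formula $\varphi$ is \emph{valid} in a Heyting algebra $H$ if $v(\varphi)=\top$ for every valuation $v$ in $H$; otherwise $H$ \emph{refutes} it. By a \emph{logic} we mean a set of formul\ae\ that contains intuitionistic logic and is closed under substitution and modus ponens.

\subsection{Heyting algebras and prime filters}
Prime filters are proper by definition, and are ordered by inclusion.

\begin{lem}\label{l:standard}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
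\item The formul\ae\ valid in a Heyting algebra form a logic. Every logic is the set of formul\ae\ valid in some Heyting algebra, namely its Lindenbaum algebra.
\item If $F$ is a filter of a Heyting algebra and $b\notin F$, then some prime filter contains $F$ and omits $b$.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite[Chapter 7]{CZ97}.
\end{proof}

\begin{lem}\label{l:witness}
If $\p$ is a prime filter and $a\to b\notin\p$, then there is a prime filter $\q\supseteq\p$ with $a\in\q$ and $b\notin\q$.
\end{lem}
\begin{proof}
The filter $\{c\mid a\to c\in\p\}$ contains $\p\cup\{a\}$ and omits $b$. Apply Lemma \ref{l:standard}(2).
\end{proof}

\subsection{Bounded depth}
We need only the easy half of the well-known relation between $\BD_d$ and chains; cf.\ \cite[Proposition 2.38]{CZ97}.

\begin{lem}\label{l:depth}
If $\BD_d$ is valid in a Heyting algebra $H$, then every chain of prime filters of $H$ has at most $d+1$ members.
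\end{lem}
\begin{proof}
Suppose $\p_0\supsetneq\cdots\supsetneq\p_{d+1}$ are prime filters. Choose a valuation with $v(\alpha_k)\in\p_k\setminus\p_{k+1}$ for $0\leq k\leq d$. We have $v(\BD_{-1})\notin\p_0$. If $k\leq d$ and $v(\BD_{k-1})\notin\p_k$, then $v(\alpha_k\to\BD_{k-1})$ is not in $\p_k$, hence not in $\p_{k+1}$; as $\p_{k+1}$ is prime, $v(\BD_k)\notin\p_{k+1}$. By induction $v(\BD_d)\notin\p_{d+1}$, so $v(\BD_d)\neq\top$.
\end{proof}

\subsection{Polyhedra: inequalities and dimension}
Our definitions are those of \cite{BMMP}. A \emph{polytope} is the convex hull $\conv V$ of a finite, possibly empty, set $V\seq\R^n$. It is a \emph{$k$-simplex} if $V$ consists of $k+1$ affinely independent points. A \emph{polyhedron} is a finite union of polytopes.

\begin{lem}[Minkowski--Weyl]\label{l:mw}
A subset of $\R^n$ is a polytope if, and only if, it is bounded and is the solution set of finitely many inequalities $g(x)\geq0$ with $g\colon\R^n\to\R$ affine.
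\end{lem}
\begin{proof}
See \cite[Theorem 1.1]{Ziegler95}.
\end{proof}

Consequently, a polyhedron meets another polyhedron, or a hyperplane, in a polyhedron. In particular $\Subo P$ is a bounded sublattice of $\Op(P)$. For $U,V\in\Op(P)$, the implication $U\to V$ is the largest open subset of $P$ disjoint from $U\setminus V$. That is,
\begin{equation}\label{e:imp}
P\setminus(U\to V)=\cl(U\setminus V),
\end{equation}
where the closure may be taken in $P$ or in $\R^n$, since $P$ is closed.

The \emph{dimension} $\dim P$ is the largest $k$ such that $P$ contains a $k$-simplex, and $\dim\emptyset\df-1$. Writing $\aff$ for affine hull, we have for polytopes $K_1,\ldots,K_r$
\begin{equation}\label{e:dim}
\dim(K_1\cup\cdots\cup K_r)=\max_i\,\dim\aff K_i.
\end{equation}
Indeed, a nonempty $K_i$ contains a simplex spanning $\aff K_i$. Conversely, finitely many affine subspaces of dimension less than $k$ cannot cover a $k$-simplex, because they meet it in sets of $k$-dimensional volume zero.

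\section{Open subpolyhedra and bounded depth}\label{s:sound}
This section establishes soundness, in the following form.

\begin{thm}\label{t:sound}
For every polyhedron $P$, the lattice $\Subo P$ is a Heyting subalgebra of $\Op(P)$. If $d\in\N$ and $\dim P\leq d$, then $\BD_d$ is valid in $\Subo P$.
\end{thm}

Both assertions come from one lemma.

\begin{lem}\label{l:drop}
If $A,C\seq\R^n$ are polyhedra, then so is $\cl(A\setminus C)$. If moreover $d\in\N$ and $\dim A\leq d$, then $\dim\bigl(C\cap\cl(A\setminus C)\bigr)\leq d-1$.
\end{lem}
\begin{proof}
Write $C$ as a union of $m$ polytopes, each given by inequalities as in Lemma \ref{l:mw}. A point is outside $C$ exactly when it violates some inequality from each of the $m$ lists. Hence $A\setminus C$ is a finite union of nonempty sets of the form
\[
S=\{x\in K\mid g_1(x)<0,\ldots,g_m(x)<0\},
\]
where $K\seq A$ is a polytope and the $g_i$ are affine. Fix such an $S$ and a point $y\in S$. Then
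\begin{equation}\label{e:closure}
\cl S=\{x\in K\mid g_1(x)\leq0,\ldots,g_m(x)\leq0\},
\end{equation}
because the right-hand side is closed and contains $S$, and each of its points $x$ satisfies $(1-t)x+ty\in S$ for $0<t<1$. So $\cl S$ is a polytope. The set $\cl(A\setminus C)$ is the union of these finitely many polytopes, which proves the first assertion.

Since $S$ is disjoint from $C$, the set $C\cap\cl S$ is covered by the polytopes $\{x\in K\mid g_i(x)=0\}$, $1\leq i\leq m$. The affine hull of each of them lies in $\aff K$ and misses $y$, so its dimension is less than $\dim\aff K\leq d$. The second assertion follows by \eqref{e:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sound}]
Let $A,C\seq P$ be polyhedra. By \eqref{e:imp}, the complement of $(P\setminus C)\to(P\setminus A)$ in $P$ is $\cl(A\setminus C)$, which is a polyhedron by Lemma \ref{l:drop}. So $\Subo P$ is closed under implication.

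Now let $\dim P\leq d$. Given a valuation $v$ in $\Subo P$, put $C_k\df P\setminus v(\alpha_k)$ and $A_k\df P\setminus v(\BD_k)$. Then
\begin{equation}\label{e:rec}
A_{-1}=P,\qquad A_k=C_k\cap\cl(A_{k-1}\setminus C_k).
\end{equation}
By Lemma \ref{l:drop} and induction, $\dim A_k\leq d-k-1$ for $-1\leq k\leq d$. Thus $A_d=\emptyset$, that is, $v(\BD_d)=P$.
\end{proof}

\section{Chains of prime filters, and counter-models in a cube}\label{s:cube}
We now convert any algebraic counter-model, finite or not, into a polyhedral one.

\begin{thm}\label{t:cube}
Suppose the Heyting algebra $H$ refutes a formula $\alpha$ with $n$ subformul\ae. Then there is a polyhedron $P\seq[0,1]^n$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $d\in\N$ and $\BD_d$ is valid in $H$, then $\dim P\leq d$.
\item $\Subo P$ refutes $\alpha$.
\end{enumerate}
\end{thm}

\begin{construction}
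Fix a valuation $v$ in $H$ with $v(\alpha)\neq\top$. Let $\Phi$ be the set of subformul\ae\ of $\alpha$, and use it to index the coordinates of $\R^n$, writing $x=(x(\varphi))_{\varphi\in\Phi}$. To each prime filter $\p$ of $H$ assign the vertex $e_\p$ of $[0,1]^n$ given by
\[
e_\p(\varphi)\df
\begin{cases}
1&\text{if }v(\varphi)\in\p,\\
0&\text{otherwise.}
\end{cases}
\]
Define
\begin{align*}
P&\df\bigcup\bigl\{\conv\{e_{\p_0},\ldots,e_{\p_k}\}\bigm| k\in\N,\ \p_0\seq\cdots\seq\p_k\text{ prime filters of }H\bigr\},\\
U_\varphi&\df\{x\in P\mid x(\varphi)>0\}\qquad(\varphi\in\Phi).
\end{align*}
The cube has finitely many vertices, so only finitely many distinct polytopes occur in the union, and $P$ is a polyhedron. The complement of $U_\varphi$ in $P$ is the intersection of $P$ with the hyperplane $x(\varphi)=0$, so $U_\varphi\in\Subo P$.\qed
\end{construction}

\begin{proof}[Proof of Theorem \ref{t:cube}]
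(1) By Lemma \ref{l:depth}, each polytope in the definition of $P$ is the convex hull of at most $d+1$ points. Apply \eqref{e:dim}.

(2) Call a prime filter $\p$ a \emph{summit} of $x\in\R^n$ if $x$ is a convex combination
\[
x=r_0e_{\p_0}+\cdots+r_ke_{\p_k},\qquad\text{with all }r_i>0\text{ and }\p_0\seq\cdots\seq\p_k=\p.
\]
Discarding zero coefficients, we see that the points of $P$ are exactly those that have at least one summit. In such a combination, $x(\varphi)>0$ just when $v(\varphi)$ belongs to some $\p_i$. Hence, for any summit $\p$ of $x$ and any $\varphi\in\Phi$,
\begin{equation}\label{e:truth}
x\in U_\varphi\iff v(\varphi)\in\p.
\end{equation}
We claim that each of the following holds whenever the formula on its left-hand side is in $\Phi$:
\[
U_\bot=\emptyset,\quad U_{\varphi\wedge\psi}=U_\varphi\cap U_\psi,\quad U_{\varphi\vee\psi}=U_\varphi\cup U_\psi,\quad U_{\varphi\to\psi}=U_\varphi\to U_\psi.
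\]
The first three are immediate from \eqref{e:truth}, since summits are prime filters. Filters are closed under modus ponens, so \eqref{e:truth} also gives $U_{\varphi\to\psi}\cap U_\varphi\seq U_\psi$. As $U_{\varphi\to\psi}$ is open in $P$, it is contained in $U_\varphi\to U_\psi$.

For the reverse inclusion, let $x\in P\setminus U_{\varphi\to\psi}$ and choose a summit $\p$ of $x$. By \eqref{e:truth} and Lemma \ref{l:witness}, there is a prime filter $\q\supseteq\p$ with $v(\varphi)\in\q$ and $v(\psi)\notin\q$. Appending $\q$ to the chain that ends in $\p$ shows that $\q$ is a summit of
\[
x_t\df(1-t)x+te_\q\qquad(0<t<1).
\]
Thus $x_t\in P$, and $x_t\in U_\varphi\setminus U_\psi$ by \eqref{e:truth}. Letting $t$ tend to $0$ gives $x\in\cl(U_\varphi\setminus U_\psi)$, so $x\notin U_\varphi\to U_\psi$ by \eqref{e:imp}. This proves the claim.

Take a valuation $w$ in $\Subo P$ with $w(\alpha_i)=U_{\alpha_i}$ for each variable $\alpha_i\in\Phi$. By the claim and induction, $w(\varphi)=U_\varphi$ for all $\varphi\in\Phi$. Lemma \ref{l:standard}(2), applied to the filter $\{\top\}$, gives a prime filter $\p$ that omits $v(\alpha)$. Then $e_\p\in P\setminus U_\alpha$, so $w(\alpha)\neq P$.
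\end{proof}

\begin{ex}
Let $\alpha$ be $\alpha_0\vee\neg\alpha_0$, and let $v$ be the canonical valuation in the Lindenbaum algebra of intuitionistic logic. In the coordinates $(\alpha_0,\neg\alpha_0,\alpha,\bot)$, the infinitely many prime filters land on three vertices:
\[
o=(0,0,0,0),\qquad a=(1,0,1,0),\qquad b=(0,1,1,0).
\]
The polyhedron $P$ is the union of the segments $[o,a]$ and $[o,b]$. The variable $\alpha_0$ holds on $(o,a]$, its negation holds on $(o,b]$, and the excluded middle fails at $o$.\qed
\end{ex}

\begin{rem}
For finite $H$, our $P$ is a linear image of the realised nerve used in \cite[\S 5]{BMMP}, and summits correspond to the maximum map used there. The linear map need not be injective, and summits need not be unique. This is harmless, since \eqref{e:truth} holds for every summit. Identifying points that agree on $\Phi$ is the idea of filtration \cite[Chapter 5]{CZ97}. A filtration, however, must put a transitive relation on the quotient, and this can create chains longer than the original ones. A union of simplices is subject to no such requirement, which is why the bound on depth survives at no cost.\qed
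\end{rem}

\section{Proof of Theorem}\label{s:main}
\begin{proof}[Proof of Theorem]
Let $L$ be the least logic containing $\BD_d$. Theorem \ref{t:sound} and Lemma \ref{l:standard}(1) give $L\seq\Log\Polyd$. If $\alpha\notin L$, the Lindenbaum algebra of $L$ refutes $\alpha$ and validates $\BD_d$. Theorem \ref{t:cube} then provides $P\in\Polyd$ such that $\Subo P$ refutes $\alpha$. Hence $L=\Log\Polyd$.

Likewise, every intuitionistic theorem is valid in all the Heyting algebras $\Subo P$. Every other formula is refuted in one of them, by Theorem \ref{t:cube}(2) applied to the Lindenbaum algebra of intuitionistic logic.
\end{proof}

The proof is complete. We close by noting that the two companion results of \cite{BMMP}, which we did not need, can be read off the same computations.

\begin{rem}
The algebra $\Subo P$ detects the dimension of each individual $P$, as in \cite[Theorem 4.1]{BMMP}: it validates $\BD_d$ only if $\dim P\leq d$. Indeed, suppose $P$ contains a $(d+1)$-simplex with vertices $x_0,\ldots,x_{d+1}$. Put $C_k\df\conv\{x_{k+1},\ldots,x_{d+1}\}$ for $-1\leq k\leq d$, and evaluate $\alpha_k$ at $P\setminus C_k$ for $0\leq k\leq d$. Since $C_{k-1}\setminus C_k$ is dense in $C_{k-1}$, induction in \eqref{e:rec} gives $A_k\supseteq C_k$. So $\BD_d$ fails at $x_{d+1}$.\qed
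\end{rem}

\begin{rem}
The algebra $\Subo P$ is locally finite, as in \cite[Corollary 3.8]{BMMP}. Given finitely many subpolyhedra of $P$, write them and $P$ as unions of polytopes, defined by inequalities $g\geq0$ with $g$ in a finite set $G=-G$ of affine functions. Consider all unions of polytopes that are contained in $P$ and are defined by such inequalities. They form a finite lattice, which by \eqref{e:closure} is closed under $(A,C)\mapsto\cl(A\setminus C)$. Their complements therefore form a finite subalgebra of $\Subo P$ containing the complements of the given subpolyhedra.

A formula refuted in $\Subo P$ is thus refuted in a finite subalgebra. Together with the Theorem, this yields the finite model property of intuitionistic logic \cite{Jaskowski36} and of each of its extensions by $\BD_d$, which the earlier proof took as its starting point.\qed
\end{rem}

\end{document}
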